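\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\LL}{\mathcal L}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\DeclareMathOperator{\pr}{pr}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Sign changes of $S(t)$]{Sign changes of $S(t)$ and a local limit theorem for the Riemann zeta-function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the Riemann Hypothesis and the ratios conjecture, with any fixed power saving, imply Selberg's prediction that $S(t)$ changes sign
\[
(1+o(1))\,\frac{T\log T}{\sqrt{\pi\log\log T}}
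\]
times on $(0,T]$. Under the same hypotheses we prove the local limit theorem for $\log\zeta(\frac12+it)$ conjectured by Delbaen, Kowalski and Nikeghbali.
\end{abstract}

\maketitle

\section{Introduction}

All results of this paper assume the Riemann Hypothesis (RH). If $t$ is not the ordinate of a zero, define $\log\zeta(\frac12+it)$ by continuation from $+\infty+it$, and put
\[
S(t)=\frac1\pi\Im\log\zeta(\tfrac12+it).
\]
Let $\mathcal M(T)$ be the number of sign changes of $S(t)$ on $(0,T]$. Selberg~\cite{Sel46} proved that $\mathcal M(T)\ge T(\log T)^{1/3-o(1)}$, and Ghosh~\cite{Gho} raised the exponent to $1-o(1)$. Further work of Selberg and Tsang~\cite{Tsa} gave
\[
T\log T\,e^{-c(\log\log\log T)^2}\ll \mathcal M(T)\ll T\log T\,\frac{\log\log\log T}{\sqrt{\log\log T}}.
\]
The asymptotic formula predicted by Selberg's theory is
\begin{equation}\label{selberg}
\mathcal M(T)\sim\frac{T\log T}{\sqrt{\pi\log\log T}}.
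\end{equation}
See \cite{Sel92}, \cite[\S10]{Gol} and \cite{IK} for accounts of the problem.

A related question is whether Selberg's central limit theorem holds for sets of bounded size. Delbaen, Kowalski and Nikeghbali~\cite[Conjecture~1]{DKN} conjectured that
\begin{equation}\label{dkn}
\frac1T\operatorname{meas}\{t\in[0,T]:\log\zeta(\tfrac12+it)\in\mathcal S\}\sim\frac{|\mathcal S|}{\pi\log\log T}
\end{equation}
for each bounded $\mathcal S\subset\mathbb C$ of positive area $|\mathcal S|$ with null boundary. This is a quantitative form of Ramachandra's conjecture that the values $\zeta(\frac12+it)$ are dense in $\mathbb C$. Kowalski and Nikeghbali~\cite{KN} had obtained such estimates from a uniform version of the Keating--Snaith conjecture with imaginary exponents. In \cite{DKN} that assumption was relaxed to a decay estimate for the characteristic function of $\log\zeta(\frac12+it)$.

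We deduce both \eqref{selberg} and \eqref{dkn} from the ratios conjecture of Conrey, Farmer and Zirnbauer~\cite{CFZ}, in which only integer powers of $\zeta$ occur. Write
\[
\av f=\frac1T\int_T^{2T}f(t)\,dt,\qquad \LL=\log\log T.
\]
Let $X_p$, for $p$ prime, be independent and uniform on the unit circle. For finite multisets $A,B,A^*,B^*$ of complex numbers, put
\begin{align*}
\mathfrak R(t)&=\frac{\prod_{\alpha\in A}\zeta(\frac12+it+\alpha)\prod_{\beta\in B}\zeta(\frac12-it+\beta)}
{\prod_{\alpha\in A^*}\zeta(\frac12+it+\alpha)\prod_{\beta\in B^*}\zeta(\frac12-it+\beta)},\\
r_p(A,B)&=\frac{\prod_{\alpha\in A^*}(1-X_pp^{-1/2-\alpha})\prod_{\beta\in B^*}(1-\overline{X_p}p^{-1/2-\beta})}
{\prod_{\alpha\in A}(1-X_pp^{-1/2-\alpha})\prod_{\beta\in B}(1-\overline{X_p}p^{-1/2-\beta})}.
\end{align*}
When all shifts have positive real part, let $\mathcal E(A,B)=\prod_p\E\,r_p(A,B)$. This function equals
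\begin{equation}\label{polar}
\frac{\prod_{A\times B}\zeta(1+\alpha+\beta)\prod_{A^*\times B^*}\zeta(1+\alpha+\beta)}
{\prod_{A\times B^*}\zeta(1+\alpha+\beta)\prod_{A^*\times B}\zeta(1+\alpha+\beta)}
\end{equation}
times an Euler product that converges absolutely and is bounded when all real parts are at least $-1/5$. This gives its continuation to that region. For $A_0\subset A$ and $B_0\subset B$, set
\begin{gather*}
A'=(A\setminus A_0)\cup(-B_0),\qquad B'=(B\setminus B_0)\cup(-A_0),\\
\chi_{A_0,B_0}(t)=\prod_{\alpha\in A_0}\chi(\tfrac12+it+\alpha)\prod_{\beta\in B_0}\chi(\tfrac12-it+\beta),
\end{gather*}
where $\zeta(s)=\chi(s)\zeta(1-s)$. Our hypothesis is that there is an absolute constant $\delta>0$ such that
\begin{equation}\label{RC}\tag{RC}
\av{\mathfrak R}=\sum_{|A_0|=|B_0|}\av{\chi_{A_0,B_0}}\,\mathcal E(A',B')+O(T^{-\delta})
\end{equation}
whenever all shifts have real part in $[c/\log T,1/10]$ and imaginary part in $[-T^\delta,T^\delta]$. Here $c>0$ is arbitrary, and the implied constant may depend on $c$ and on the number of shifts. The usual form of the conjecture allows any $\delta<1/2$ and a wider range of shifts; see \cite{CFZ,CS07,CS08}. We may suppose that $\delta\le1/20$.

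\begin{thm}\label{thm sign}
Assume RH and \eqref{RC}. Uniformly for real $y$, the number of sign changes of $S(t)-y$ on $[T,2T]$ is
\[
\frac{T\log T}{\sqrt{\pi\LL}}\left(e^{-\pi^2y^2/\LL}+o(1)\right).
\]
In particular, \eqref{selberg} holds.
\end{thm}

The second theorem gives \eqref{dkn}. It also shows that the value of $\log\zeta(\frac12+it)$, even at unit precision, is asymptotically independent of the rescaled logarithmic derivative
\[
D(u)=D_t(u)=\frac1{\log T}\,\frac{\zeta'}{\zeta}\Big(\frac12+\frac u{\log T}+it\Big).
\]
Let $\pr:\mathbb C\to\R^d$ be the identity ($d=2$), the real part or the imaginary part ($d=1$). Put $Z=Z(t)=\pr\log\zeta(\frac12+it)$.

\begin{thm}\label{thm llt}
Assume RH and \eqref{RC}. Fix a bounded set $\mathcal S\subset\R^d$ with null boundary, numbers $u_1,\dots,u_m>0$, and a bounded continuous function $H=H(D(u_1),\dots,D(u_m))$. Uniformly for $y\in\R^d$,
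\[
(\pi\LL)^{d/2}\av{\one_{\mathcal S}(Z-y)\,H}=|\mathcal S|\,e^{-|y|^2/\LL}\av H+o(1).
\]
In particular, \eqref{dkn} holds.
\end{thm}

Both theorems are conditional, and we do not prove \eqref{selberg} or \eqref{dkn} on RH alone. We know of no earlier deduction of either formula from a conjecture on integer moments, ratios or correlations of zeros. Other consequences of the ratios conjectures can be found in \cite{CS07,CS08,GWX}.

The main difficulty is that the relevant $t$ form a set of density $\asymp\LL^{-d/2}$, which limit laws for the zeros do not see. We write $Z\approx G+R$, where $G$ is a Dirichlet polynomial of length $T^{1/L}$ with $L$ fixed and $R$ is an integral of $D$. The event that $G$ is near $y$ is detected by a short nonnegative weight. By \eqref{RC}, the weighted moments of $D$ do not change asymptotically when $y$ moves a bounded distance. So $G$ is locally equidistributed and nearly independent of $R$, and then $G+R$ is locally equidistributed whatever the law of $R$ is. The factor $H$ is needed for Theorem~\ref{thm sign}, where we must prevent the jumps of $S(t)$ from ending too often near one particular level.

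Section~\ref{sec prop} reduces the theorems to three propositions. These are proved in Sections~\ref{sec approx}--\ref{sec indep}, and only the last one uses \eqref{RC}.

\section{Propositions and Proofs of Theorems~\ref{thm sign} and~\ref{thm llt}}\label{sec prop}

Let $\gamma$ run over the ordinates of the zeros, with multiplicity, and put $x_\gamma=(t-\gamma)\log T$. Define
\[
\Pi(u)=\sum_\gamma\frac{u}{u^2+x_\gamma^2},\qquad M=1+|D(1)|,\qquad K=M+\int_0^1|D(u)|\,du.
\]
The partial fraction expansion of $\zeta'/\zeta$ and termwise integration give, for fixed $u>0$,
\begin{equation}\label{Pi}
\Pi(u)=\Re D(u)+\tfrac12+o(1),\qquad \av{\Pi(u)}\ll1,
\end{equation}
with an absolute implied constant. In particular $\Pi(1)\ll M$, and there are $O(M)$ zeros with $|x_\gamma|\le2$.

Let $L$ be a large fixed number and $\varepsilon=L^{-200}$. We always take $T$ large in terms of $L$. Implied constants do not depend on $L$ unless we say so. All $o(1)$ terms refer to $T\to\infty$ and are uniform in $t$ and $y$. Let $J$ be the least integer with $2^JL\ge\LL^8$, and put
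\[
L_j=2^{J-j}L,\qquad Y_j=T^{1/L_j}\quad(0\le j\le J),\qquad Y=Y_J=T^{1/L}.
\]
With $\Lambda_Y(n)=\Lambda(n)\min\{1,2\log(Y/n)/\log Y\}$, define
\[
G=\pr\sideset{}{'}\sum_{2\le n\le Y}\frac{\Lambda_Y(n)}{\log n}\,n^{-1/2-L^2/\log T-it},
\qquad R=-\pr\int_\varepsilon^{L^2}D(u)\,du.
\]
The dash omits the terms $n=p^\nu>Y_0$ with $\nu\ge3$. We take $L$ so large that $u_1,\dots,u_m\in[\varepsilon,L^2]$, and set
\[
\Omega=\big(R,D(\varepsilon),D(1),D(u_1),\dots,D(u_m)\big).
\]

\begin{prop}\label{prop approx}
Assume RH. Then $|Z-G|+|R|\ll L^4K$. Moreover there is a continuous function $h_0$ with values in $[0,1]$, independent of $T$, such that $\av{1-h_0(\Omega)}\ll L^{-100}$ and
\[
|R|\le2L^5,\qquad |Z-G-R|\ll1/L\qquad\text{whenever }h_0(\Omega)\ne0.
\]
\end{prop}

Put $\omega(v)=(1+|v|)^{-3}$, which is integrable on $\R^d$.

\begin{prop}\label{prop upper}
Assume RH. Uniformly for $y\in\R^d$, we have $\av{\omega(Z-y)K^4}\ll\LL^{-d/2}$.
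\end{prop}

Call $w$ a \emph{kernel} if
\[
w=|g|^2,\qquad g(v)=\int_{\R^d}\widehat g(\xi)e^{i\xi\cdot v}\,d\xi,\qquad \widehat g\in C_c^\infty(\R^d),\qquad\int w=1.
\]
Implied constants may depend on $g$. We have $\omega(v+v')\ge\omega(v)\omega(v')$, and
\begin{equation}\label{conv}
\omega*\omega\ll\omega\ll\omega*w.
\end{equation}

\begin{prop}\label{prop indep}
Assume RH and \eqref{RC}. Let $w$ be a kernel, and let $L$ be large in terms of $g$ and $\delta$. For every continuous $h$ with $|h|\le1$,
\[
\limsup_{T\to\infty}\ \sup_{y\in\R^d}\left|(\pi\LL)^{d/2}\av{w(G-y)h(\Omega)}-e^{-|y|^2/\LL}\av{h(\Omega)}\right|\ll L^{-100}.
\]
The implied constant does not depend on $h$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm llt}]
We may assume that $0\le H\le1$. Write $\mu(F)=(\pi\LL)^{d/2}\av F$. Fix $\phi\in C_c(\R^d)$ and a kernel $w$. Then $f=\phi*w$ is a Schwartz function. We split $\mu(f(Z-y)H)$ using $1=(1-h_0)+h_0$.

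If $K\le L$, then $\omega(Z-y)\ll L^{15}\omega(G-y)$ by Proposition~\ref{prop approx}. Hence
\[
\mu\big(\omega(Z-y)(1-h_0)\big)\ll L^{-4}\mu\big(\omega(Z-y)K^4\big)+L^{15}\mu\big(\omega(G-y)(1-h_0)\big)\ll L^{-4}.
\]
Here we used Proposition~\ref{prop upper} for the first term, and \eqref{conv} and Proposition~\ref{prop indep} for the second.

Where $h_0\ne0$ we have $f(Z-y)=f(G+R-y)+O(\omega(Z-y)/L)$. Therefore
\[
\mu\big(f(Z-y)H\big)=\int_{\R^d}\mu\big(w(G-y-x)\,\phi(x+R)\,h_0H\big)\,dx+O(1/L).
\]
The integrand is bounded, by Proposition~\ref{prop indep} with $h=1$, and it vanishes unless $|x|\ll L^5$. For such $x$ we have $e^{-|y+x|^2/\LL}=e^{-|y|^2/\LL}+o(1)$. Apply Proposition~\ref{prop indep} for each $x$, and apply Fatou's lemma to the errors. The integral is then
\[
e^{-|y|^2/\LL}\av{h_0H}\int\phi+O(L^{-90})+o(1).
\]
Since $\av{h_0H}=\av H+O(L^{-100})$ and $L$ is arbitrary,
\[
\mu\big(f(Z-y)H\big)=e^{-|y|^2/\LL}\av H\int\phi+o(1).
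\]

Now replace $w(v)$ by the kernel $\lambda^dw(\lambda v)$. As $\lambda\to\infty$ we have $\sup|f-\phi|/\omega\to0$. By Proposition~\ref{prop upper}, the last formula therefore holds with $\phi$ in place of $f$. Approximating $\one_{\mathcal S}$ from above and below proves the theorem. Formula \eqref{dkn} follows on taking $H=1$, $y=0$ and summing over dyadic intervals.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm sign}]
Take $Z=\pi S(t)$. Away from ordinates we have $S(t)=N(t)-1-\vartheta(t)$, where $N(t)$ counts zeros and $\vartheta$ is smooth, with $\vartheta'(t)\sim(\log T)/2\pi$ on $[T,2T]$. Thus $S$ decreases between ordinates and jumps upwards at them. It follows that $S-y$ passes from positive to negative exactly at the non-ordinates where $S(t)=y$. If there are $\mathcal N$ such points in $[T,2T]$, the number of sign changes is $2\mathcal N+O(1)$.

Fix $0<\eta<1/300$. For $n\in\mathbb Z$ consider those intervals
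\[
I_n=\{t:n-y-\eta\le\vartheta(t)\le n-y\}
\]
that lie in $[T,2T]$. Each has length $(2\pi+o(1))\eta/\log T$. Apart from ordinates and two end pieces, their union is the set where $S(t)-y\in\mathbb Z+[0,\eta]$. Call $n$ \emph{relevant} if $S(t)-y\in[0,\eta]$ at some non-ordinate of $I_n$.

With $O(1)$ exceptions, each point counted by $\mathcal N$ is the right endpoint $\tau_n$ of a relevant $I_n$. Conversely, if a relevant $I_n$ contains no ordinate, then $S-y\in[0,\eta]$ throughout $I_n$ and $S(\tau_n)=y$. Let $b$ be the number of relevant $I_n$ that contain an ordinate. Then
\[
T\av{\one_{[0,\eta]}(S-y)}=\frac{(2\pi+o(1))\eta}{\log T}\big(\mathcal N+O(b+1)\big).
\]
By Theorem~\ref{thm llt},
\begin{equation}\label{down}
2\mathcal N=\frac{T\log T}{\sqrt{\pi\LL}}\left(e^{-\pi^2y^2/\LL}+o(1)\right)+O(b+1).
\end{equation}

To bound $b$, first consider the relevant $I_n$ that contain between $1$ and $\eta^{-1/2}$ ordinates. On them, $S-y$ lies in the set $\{j\in\mathbb Z:|j|\le\eta^{-1/2}\}+[0,\eta]$, which has measure $O(\eta^{1/2})$. Also some $|x_\gamma|\le7\eta$, so $\Pi(\eta)\ge1/(50\eta)$ and $\Re D(\eta)\ge1/(60\eta)$. Let $H=H(D(\eta))\in[0,1]$ be continuous, equal to $1$ if $\Re D(\eta)\ge1/(60\eta)$ and to $0$ if $\Re D(\eta)\le1/(120\eta)$. By \eqref{Pi}, $\av H\ll\eta$. Theorem~\ref{thm llt} shows that these intervals have total length $O(\eta^{3/2}T/\sqrt\LL)$. Their number is therefore $O(\eta^{1/2}T\log T/\sqrt\LL)$.

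Next let a relevant $I_n$ contain more than $\eta^{-1/2}$ ordinates. On $[\tau_n-1/\log T,\tau_n]$ we have $M\gg\eta^{-1/2}$ and $|S-y|\ll M$, so that $\omega(Z-\pi y)K^4\gg\eta^{-1/2}$. These intervals are disjoint. By Proposition~\ref{prop upper}, their number is also $O(\eta^{1/2}T\log T/\sqrt\LL)$.

Letting $\eta\to0$ in \eqref{down} proves the first assertion. Summing over dyadic intervals with $y=0$ gives \eqref{selberg}.
\end{proof}

\section{Proof of Proposition~\ref{prop approx}}\label{sec approx}

We separate $\zeta'/\zeta$ into the contribution of the nearest zeros and a remainder with bounded moments. This technique is due to Selberg. For closely related estimates see Radziwi{\l}{\l}~\cite[Lemma~5]{Rad} and Ge~\cite[Proposition~2.2]{Ge}. The upper bounds for averages in this section and the next hold, with the same proofs, over $[T-1,2T+1]$.

For bounded $z$ with $\Re z>0$, the partial fraction expansion gives
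\begin{equation}\label{diff}
D(z)-D(1)=\sum_\gamma\frac{1-z}{(z+ix_\gamma)(1+ix_\gamma)}+o(1).
\end{equation}
Consequently
\begin{equation}\label{Dbound}
D(u)\ll(u+u^{-1})M\quad(0<u\le L^2),\qquad
D(u)\ll M+\sum_{|x_\gamma|<1}\frac1{|u+ix_\gamma|}\quad(0<u\le1).
\end{equation}
Taking $z=1+iv$ with $|v|\le1$ shows that $M(t)\asymp M(t')$ whenever $|t-t'|\le1/\log T$.

By \eqref{Dbound}, $K\ll M+\sum_{|x_\gamma|<1}\log(2/|x_\gamma|)$. Only $O(M(t'))$ zeros occur in this sum for $|t-t'|\le1/\log T$. So Minkowski's inequality gives, for $k\ge1$,
\begin{equation}\label{Klocal}
\log T\int_{|t-t'|\le1/\log T}K(t)^k\,dt\ll_kM(t')^k.
\end{equation}

Put $Q(u)=(\log T)^{-1}\sum_{n\le Y}\Lambda_Y(n)n^{-1/2-u/\log T-it}$. Selberg's explicit formula \cite[Theorem~14.20]{Tit} states that, with $x=\sqrt Y$,
\[
\frac{\zeta'}{\zeta}(s)=-\sum_{n\le Y}\frac{\Lambda_Y(n)}{n^s}
+\frac{x^{2(1-s)}-x^{1-s}}{(1-s)^2\log x}
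+\frac1{\log x}\sum_\varrho\frac{x^{\varrho-s}-x^{2(\varrho-s)}}{(s-\varrho)^2},
\]
where $\varrho$ runs over all zeros, including the trivial ones. On RH it follows that, for $u>0$ and any fixed $L\ge2$,
\begin{equation}\label{explicit}
|D(u)+Q(u)|\le e^{-u/(2L)}\Big(\frac{4L\,\Pi(u)}u+O(1/T)\Big).
\end{equation}

We shall use Hoeffding's inequality in the following form. If $f_p=f_p(X_p)$ has mean zero and $|f_p|\le b_p$, then
\begin{equation}\label{hoeff}
\Big\|\sum_pf_p\Big\|_q\ll\Big(q\sum_pb_p^2\Big)^{1/2}\qquad(q\ge1).
\end{equation}
Here and below $\|\cdot\|_q$ is the norm in the random model, where $p^{-it}$ is replaced by $X_p$.

\begin{lem}\label{lem M}
We have $M\ll L(1+|Q(4L)|)$. There is an absolute constant $C$ such that $\av{M^{2k}}\le(Ck)^{2k}$ for every integer $k\ge1$ and all $T\ge T_0(k)$. Also $\av{K^k}\ll_k1$.
\end{lem}

\begin{proof}
Let $u=4L$. By \eqref{explicit} and \eqref{Pi},
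\[
|D(u)|\le|Q(u)|+e^{-2}(|D(u)|+1),
\]
so $|D(u)|+\Pi(u)\ll1+|Q(u)|$. Since $|u+ix|\le u|1+ix|$, formula \eqref{diff} gives $|D(1)-D(u)|\le u\Pi(u)+o(1)$. This proves the first assertion.

Now use it with $L=2k$. Then $Q(4L)^k$ has length $T^{1/2}$. The mean value theorem for Dirichlet polynomials and \eqref{hoeff} bound $\av{|Q(4L)|^{2k}}$ by $O(k/L^2)^k$, which gives the second assertion. The third follows from \eqref{Klocal}.
\end{proof}

We have $Z=-\pr\int_0^\infty D(u)\,du$, and $\Pi(u)/u\le\Pi(1)\ll M$ for $u\ge1$. The terms omitted from $G$ sum to $o(1)$. Integrating \eqref{explicit} therefore gives
\begin{equation}\label{far}
-\pr\int_{L^2}^\infty D(u)\,du=G+O(L^2e^{-L/2}M).
\end{equation}
Together with \eqref{Dbound}, this proves that $|Z-G|+|R|\ll L^4K$.

Choose $h_0$ equal to $1$ where
\[
|D(1)|\le L,\qquad |R|\le L^5,\qquad\Re D(\varepsilon)\le\varepsilon^{-1/2},
\]
and equal to $0$ if any of these quantities exceeds twice its bound. Lemma~\ref{lem M}, \eqref{Pi} and Markov's inequality give $\av{1-h_0}\ll L^{-100}$.

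Suppose that $h_0(\Omega)\ne0$. Then $\varepsilon\Pi(\varepsilon)\le3\sqrt\varepsilon<1/2$, so $|x_\gamma|>\varepsilon$ for every $\gamma$. For $0<u\le\varepsilon$, formula \eqref{diff} and the Cauchy--Schwarz inequality give
\[
D(u)\ll M+\sum_\gamma\frac1{|\varepsilon+ix_\gamma||1+ix_\gamma|}
\le M+\Big(\frac{\Pi(\varepsilon)\Pi(1)}\varepsilon\Big)^{1/2}\ll L\varepsilon^{-3/4}.
\]
By \eqref{far}, $|Z-G-R|\ll L\varepsilon^{1/4}+L^3e^{-L/2}\ll1/L$. \qed

\section{Proof of Proposition~\ref{prop upper}}\label{sec upper}

We first replace $w(G-y)$ by a short nonnegative polynomial. The truncation of exponentials on successive blocks of primes follows Harper~\cite{Har} and Radziwi{\l}{\l} and Soundararajan~\cite{RS}. Arguin, Bourgade and Radziwi{\l}{\l}~\cite{ABR} combined such truncations with band-limited functions to localize sums over primes.

Extend $X_p$ to a completely multiplicative function $X(n)$. A \emph{polynomial of length $N$} is a linear combination $F$ of the $X(a)\overline{X(b)}$ with coprime $a,b\le N$. We also regard it as a function of $t$, by setting $X_p=p^{-it}$. Put $\theta=\delta/10$; in this section any fixed $\theta\le1/200$ would do. Call $F$ \emph{short} if its length and its supremum are at most $T^\theta$. Its coefficients are then at most $T^\theta$, and termwise integration gives
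\begin{equation}\label{mean}
\av F=\E F+O(T^{-1/2}).
\end{equation}

Write $G=G_0+\dots+G_J$. Here $G_0$ collects the powers of primes $p\le Y_0$, and $G_j$ those of primes in $(Y_{j-1},Y_j]$. Then $G_j$ has length at most $Y_j^2$. In the random model the $G_j$ are independent, and \eqref{hoeff} gives
\begin{equation}\label{Gmom}
\|G_0\|_q\ll\sqrt{q\LL},\qquad\|G_j+\dots+G_k\|_q\ll\sqrt{q(k-j+1)}\quad(1\le j\le k\le J).
\end{equation}
Put $\ell_j=\lfloor\sqrt{L_j}\rfloor$ and $e_j(\xi)=\sum_{\nu\le\ell_j}(i\xi\cdot G_j)^\nu/\nu!$. For $0\le k\le J$ define
\begin{gather*}
\Psi_k(\xi)=\prod_{1\le j\le k}e_j(\xi),\qquad
V_k=(2\pi)^d\int|\widehat g(\xi)\Psi_k(\xi)|^2\,d\xi,\\
W_{k,y}=\Big|\int\widehat g(\xi)e^{-i\xi\cdot y}e_0(\xi)\Psi_k(\xi)\,d\xi\Big|^2.
\end{gather*}
Since $\sum_j\ell_j/L_j\ll L^{-1/2}$, these polynomials have length and supremum $T^{O(1/\sqrt L)}$. Thus, for large $L$, every product to which we apply \eqref{mean} is short.

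\begin{lem}\label{lem model}
We have $\|W_{k,y}\|_2\ll1$ and $\|V_k-1\|_2\ll e^{-\sqrt L}$. Let $\rho$ be a function of the $X_p$ with $p\le Y_0$ such that $\|\rho-1\|_2=O(\LL^{-8})$. Let $U$ be a function of the $X_p$ with $p>Y_0$. Then, uniformly in $k$, $y$ and $U$,
\[
(\pi\LL)^{d/2}\,\E[\rho\,W_{k,y}U]=e^{-|y|^2/\LL}\,\E[V_kU]+o(\|U\|_2).
\]
\end{lem}

\begin{proof}
All frequencies in this proof lie in a fixed ball of $\R^d$. By Taylor's theorem and \eqref{Gmom},
\[
\|e_j(\xi)-e^{i\xi\cdot G_j}\|_4\le\frac{\||\xi\cdot G_j|^{\ell_j+1}\|_4}{(\ell_j+1)!}\le e^{-\ell_j}\qquad(0\le j\le J).
\]
For $j=0$ we used that $\ell_0\gg\LL^4$. Telescoping and independence give
\[
\|\Psi_k(\xi)-e^{i\xi\cdot(G_1+\dots+G_k)}\|_4\ll e^{-\sqrt L}.
\]
Since $(2\pi)^d\int|\widehat g|^2=1$, the first two assertions follow. In the same way $\|\nabla e_j\|_4\ll1$ for $j\ge1$, so
\begin{equation}\label{lip}
\|\Psi_k(\xi)-\Psi_k(\xi')\|_4\ll J|\xi-\xi'|,\qquad\text{where }J\ll\log\LL.
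\end{equation}

Let $\varphi(\eta)=\E e^{i\eta\cdot G_0}$. Then $\E[\rho\,e_0(\xi)\overline{e_0(\xi')}]=\varphi(\xi-\xi')+O(\LL^{-8})$. Hence $\E[\rho W_{k,y}U]$ equals
\begin{equation}\label{double}
\iint\varphi(\eta)e^{-i\eta\cdot y}\,\widehat g(\xi)\overline{\widehat g(\xi-\eta)}\,
\E\big[\Psi_k(\xi)\overline{\Psi_k(\xi-\eta)}U\big]\,d\xi\,d\eta+O(\LL^{-8}\|U\|_2),
\end{equation}
where $\eta$ runs over a fixed ball centred at $0$.

The factor of $\varphi(\eta)$ belonging to $p\le Y_0$ is $1-s_p|\eta|^2/4+O(|\eta|^3p^{-3/2})$. Here $s_p=(1+o(1))/p+O(p^{-2})$ is the sum of the squared coefficients of the powers of $p$. As $\sum_{p\le Y_0}1/p\sim\LL$, we get
\[
|\varphi(\eta)|\le e^{-|\eta|^2\LL/10}\ \text{ on the ball},\qquad
\varphi(v/\sqrt\LL)\to e^{-|v|^2/4}\ \text{ for each }v\in\R^d.
\]
By \eqref{lip}, replacing $\xi-\eta$ by $\xi$ in \eqref{double} costs $O(J\LL^{-(d+1)/2}\|U\|_2)$. Finally, dominated convergence gives
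\[
\int\varphi(\eta)e^{-i\eta\cdot y}\,d\eta=(2\pi)^d(\pi\LL)^{-d/2}\big(e^{-|y|^2/\LL}+o(1)\big)
\]
uniformly in $y$.
\end{proof}

\begin{lem}\label{lem sieve}
Let $U\ge1$ be a polynomial in the $X_p$ with $p>Y_0$, whose length and supremum are at most $Y^{10}$. Then, uniformly in $y$,
\[
\av{\omega(G-y)U}\ll\LL^{-d/2}\|U\|_4,\qquad
\av{|W_{J,y}-w(G-y)|}\ll L^{-100}\LL^{-d/2}.
\]
\end{lem}

\begin{proof}
Put $G^{(k)}=G_0+\dots+G_k$. Let $\mathcal T_k$ be the set of $t$ such that $|G_j|\le L_j^{1/4}$ for all $j\le k$. On $\mathcal T_k$, for bounded complex $\xi$ and $j\le k$, we have $e_j(\xi)e^{-i\xi\cdot G_j}=1+O(e^{-\ell_j})$. Thus
\[
e_0(\xi)\Psi_k(\xi)e^{-i\xi\cdot G^{(k)}}-1\ll e^{-\sqrt L}.
\]
By Cauchy's estimate, the same bound holds for the first three derivatives in $\xi$. Integration by parts now gives
\begin{equation}\label{point}
W_{k,y}=w(G^{(k)}-y)+O\big(e^{-\sqrt L}\omega(G^{(k)}-y)\big)\qquad(t\in\mathcal T_k).
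\end{equation}
By \eqref{conv}, it follows that $\omega(G^{(k)}-y)\ll\int\omega(x)W_{k,y+x}\,dx$ on $\mathcal T_k$.

Let $U'\ge0$ be a polynomial in the $X_p$ with $p>Y_0$, of length and supremum $T^{O(1/L)}$. By \eqref{mean} and Lemma~\ref{lem model} with $\rho=1$,
\begin{equation}\label{good}
\av{W_{k,y}U'}+\av{\one_{\mathcal T_k}\omega(G^{(k)}-y)U'}\ll\LL^{-d/2}\|U'\|_2+T^{-1/2}.
\end{equation}
On $\mathcal T_{j-1}\setminus\mathcal T_j$ we have
\[
\omega(G-y)\ll\omega(G^{(j-1)}-y)\,\big(1+|G_j+\dots+G_J|^2\big)^2\,L_j^{-100}|G_j|^{400}.
\]
Outside $\mathcal T_0$ we have $1\le\LL^{-4}|G_0|^2$. So \eqref{good}, \eqref{mean}, \eqref{Gmom} and H\"older's inequality give
\begin{align}
\av{(1-\one_{\mathcal T_J})\,\omega(G-y)U}
&\ll\Big(\LL^{-3}+\LL^{-d/2}\sum_{j=1}^J\frac{(J-j+1)^2}{L_j^{100}}\Big)\|U\|_4\notag\\
&\ll L^{-100}\LL^{-d/2}\|U\|_4.\label{bad}
\end{align}
Adding \eqref{good} with $k=J$ proves the first assertion.

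Similarly,
\[
\av{(1-\one_{\mathcal T_J})W_{J,y}}\le\LL^{-4}\av{W_{J,y}|G_0|^2}+\sum_{j=1}^JL_j^{-100}\av{W_{J,y}|G_j|^{400}}\ll L^{-100}\LL^{-d/2}.
\]
This and \eqref{bad} with $U=1$ bound the second average outside $\mathcal T_J$. On $\mathcal T_J$ we use \eqref{point} and the first assertion.
\end{proof}

To prove Proposition~\ref{prop upper}, fix one kernel and one admissible value of $L$. Let $|t-t'|\le1/\log T$. Integrate $\zeta'/\zeta$ horizontally from $\frac12+it$ to the line $\Re s=\frac12+1/\log T$, then vertically to height $t'$, and then horizontally to $+\infty$. By \eqref{Dbound}, \eqref{far} and the relation $M(t)\asymp M(t')$, we obtain $|Z(t)-G(t')|\ll K(t)$. Hence
\[
\omega(Z(t)-y)K(t)^4\ll\omega(G(t')-y)K(t)^7.
\]
Average over $t'$, change the order of integration and apply \eqref{Klocal}. It remains to bound the average of $\omega(G-y)M^8$ over $[T-1,2T+1]$.

Split $Q(4L)=Q_0+Q_1$ according as $p\le Y_0$ or $p>Y_0$. By Lemma~\ref{lem M},
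\[
M^8\ll1+|Q_0|^8+|Q_1|^8.
\]
By \eqref{mean} and \eqref{hoeff}, $\av{|Q_0|^8}\ll L_0^{-8}$, which is negligible. The polynomial $U=1+|Q_1|^8$ has $\|U\|_4\ll1$, so Lemma~\ref{lem sieve} completes the proof. \qed

\section{Proof of Proposition~\ref{prop indep}}\label{sec indep}

We first insert a short polynomial into \eqref{RC} by Mellin inversion, in the manner of the computation of mollified moments in \cite{CS07}. Call the shifts \emph{admissible} if
\begin{itemize}
\item $|A|=|A^*|$ and $|B|=|B^*|$;
\item each shift is $O(1/\log T)$ and has real part $\gg1/\log T$;
\item the elements of $A$ are $\gg1/\log T$ apart, and so are the elements of $B$.
\end{itemize}
In the next two lemmas and the discussion before them, implied constants may depend on the constants in this definition and on the number of shifts.

Let the shifts be admissible and let $|A_0|=|B_0|$. The numerator and denominator of \eqref{polar}, formed with $A'$ and $B'$, have equally many factors. Those in the numerator are $O(\log T)$, and the reciprocals of those in the denominator are $O(1/\log T)$. Hence
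\begin{equation}\label{coef}
\av{\chi_{A_0,B_0}}\mathcal E(A',B')\ll1.
\end{equation}
Pairing the factors of $r_p$ gives $r_p(A',B')-1\ll p^{-1/2+O(1/\log T)}\log p/\log T$. So we may define $\rho_p=r_p(A',B')/\E\,r_p(A',B')$, and then
\begin{equation}\label{rho}
\E\rho_p=1,\qquad\rho_p-1\ll p^{-1/2+O(1/\log T)}\,\frac{\log p}{\log T}.
\end{equation}
Note that $\rho_p$ depends on $A_0$ and $B_0$.

\begin{lem}\label{lem twist}
Assume RH and \eqref{RC}. For admissible shifts and every short polynomial $F$ in the $X_p$ with $p\le Y$,
\[
\av{\mathfrak RF}=\sum_{|A_0|=|B_0|}\av{\chi_{A_0,B_0}}\,\mathcal E(A',B')\,\E\Big[F\prod_{p\le Y}\rho_p\Big]+O(T^{-\delta/2}).
\]
\end{lem}

\begin{proof}
It suffices to treat $F=X(a)\overline{X(b)}$, where $a,b\le T^\theta$ have no prime factor above $Y$, with error $O(T^{2\theta-\delta})$.

Fix $\psi\in C_c^\infty(-\frac12,\frac12)$ with $\psi(0)=1$, and put $\kappa_a(z)=\int_0^\infty\psi(x-a)x^{z-1}\,dx$. In any fixed vertical strip,
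\[
\kappa_a(z)\ll_ja^{\Re z-1}(1+|z|/a)^{-j}\qquad(j\ge0).
\]
Integrating an absolutely convergent series $\sum c_nn^{-z}$ against $\kappa_a(z)\,dz/2\pi i$ on a vertical line gives $c_a$. Apply this to $\zeta(\frac12\pm it+z)$ on $\Re z=2$, and move the contour to $\Re z=1/10$. The residue at the pole and the range $|\Im z|>T^{2\theta}$ contribute $O_j(T^{-j})$ for every $j$. Thus
\[
F(t)=\frac{\sqrt{ab}}{(2\pi i)^2}\iint\zeta(\tfrac12+it+z)\,\zeta(\tfrac12-it+z')\,\kappa_a(z)\kappa_b(z')\,dz\,dz'+O_j(T^{-j}),
\]
where $z$ and $z'$ run from $\frac1{10}-iT^{2\theta}$ to $\frac1{10}+iT^{2\theta}$.

On RH we have $\zeta'/\zeta\ll\log^2T$ at distance $\gg1/\log T$ from the critical line, so $\mathfrak R\ll T^{O(1)}$. We multiply by $\mathfrak R$, average over $t$, and apply \eqref{RC} with numerator shifts $A\cup\{z\}$ and $B\cup\{z'\}$. Since $\sqrt{ab}\iint|\kappa_a\kappa_b|\ll T^{2\theta}$, the error term is acceptable.

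Consider a term in which $z\in A_0$ or $z'\in B_0$. Its $\chi$-factor is $O(T^{-1/10})$. The shifts $z$ and $-z'$ can occur only in $A'$, while $z'$ and $-z$ can occur only in $B'$. So each zeta factor in \eqref{polar} that involves $z$ or $z'$ has an argument with real part $\frac45$, $\frac9{10}$ or $\frac{11}{10}$, up to $o(1)$. On RH these factors and their reciprocals are at most $T^{o(1)}$. The other factors contribute $(\log T)^{O(1)}$ by admissibility. As $\delta\le1/20$, such terms are $O(T^{-\delta})$.

In the remaining terms $A_0\subset A$ and $B_0\subset B$. By \eqref{rho},
\begin{align*}
\mathcal E(A'\cup\{z\},B'\cup\{z'\})
&=\mathcal E(A',B')\prod_p\E\frac{\rho_p}{(1-X_pp^{-1/2-z})(1-\overline{X_p}p^{-1/2-z'})}\\
&=\mathcal E(A',B')\sum_{n,n'\ge1}\frac{\E\big[X(n)\overline{X(n')}\prod_{p\mid nn'}\rho_p\big]}{n^{1/2+z}\,(n')^{1/2+z'}},
\end{align*}
and the series converges absolutely and boundedly on $\Re z=\Re z'=1/10$. We complete the contours at negligible cost. The integrals then select $n=a$ and $n'=b$, which gives the stated main term.
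\end{proof}

Now put
\[
\Delta_y=(\pi\LL)^{d/2}W_{J,y}-e^{-|y|^2/\LL}V_J.
\]
This is a short polynomial.

\begin{lem}\label{lem moments}
Assume RH and \eqref{RC}. For fixed $k,k'\ge0$, uniformly for $y\in\R^d$ and $v_j,v'_j\in[\varepsilon,L^2]$,
\[
\Big\langle\Delta_y\prod_{j\le k}D(v_j)\prod_{j\le k'}\overline{D(v'_j)}\Big\rangle=o(1).
\]
\end{lem}

\begin{proof}
For admissible shifts, let $\rho=\prod_{p\le Y_0}\rho_p$ and $U=\prod_{Y_0<p\le Y}\rho_p$. By \eqref{rho} and independence, $\|\rho-1\|_2\ll1/L_0\le\LL^{-8}$ and $\|U\|_2\ll1$. Also $\E[\rho V_JU]=\E[V_JU]$. Lemma~\ref{lem model} therefore gives $\E[\Delta_y\rho U]=o(1)$. By Lemma~\ref{lem twist} and \eqref{coef},
\begin{equation}\label{vanish}
\av{\mathfrak R\,\Delta_y}=o(1)
\end{equation}
uniformly for admissible shifts.

Take $A^*=\{v_j/\log T\}$ and $A=\{z_j/\log T\}$, where $z_j$ runs over the closed curve of points at distance $j\varepsilon/(2k)$ from the segment $[\varepsilon,L^2]$. These curves are at least $\varepsilon/(2k)$ apart and lie in $\Re z\ge\varepsilon/2$. Choose $B^*$ and $B$ in the same way, using $v'_j$ and $z'_j$. The shifts are then admissible. Integrate \eqref{vanish} against $\prod(z_j-v_j)^{-2}\prod(z'_j-v'_j)^{-2}$ over these curves. The lemma follows from Cauchy's formula.
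\end{proof}

We claim that $\sup_y|\av{\Delta_y\,h(\Omega)}|\to0$ for each bounded continuous $h$. Take any sequence $T\to\infty$ and any points $y=y_T$. Define nonnegative measures $\nu_T$ and $\nu'_T$ by
\[
\int h\,d\nu_T=e^{-|y|^2/\LL}\av{V_J\,h(\Omega)},\qquad
\int h\,d\nu'_T=(\pi\LL)^{d/2}\av{W_{J,y}\,h(\Omega)}.
\]
By \eqref{mean} and Lemma~\ref{lem model},
\begin{equation}\label{V}
\av{(V_J-1)^2}\ll e^{-2\sqrt L}.
\end{equation}
By \eqref{Dbound}, $|\Omega|\ll_LM$. Lemma~\ref{lem M} and the Cauchy--Schwarz inequality show that, for each $k\ge1$, the $k$-th absolute moment of $\nu_T$ is eventually at most $(C_Lk)^k$.

Along a subsequence, $\nu_T$ therefore converges weakly, together with all its moments, to a finite measure $\nu$. This measure has an exponential moment, so it is determined by its moments. By Lemma~\ref{lem moments}, corresponding moments of $\nu_T$ and $\nu'_T$ differ by $o(1)$. Hence $\nu'_T$ also converges weakly to $\nu$. Since the sequence was arbitrary, the claim follows.

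Finally, Lemma~\ref{lem sieve} allows us to replace $W_{J,y}$ by $w(G-y)$ in $\av{\Delta_yh(\Omega)}$, and \eqref{V} allows us to replace $V_J$ by $1$. For $|h|\le1$ the total error is $O(L^{-100})$. \qed

\end{document}
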